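\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\overline{#1}}

\begin{document}

\title[Convergent presentations of subgroups of one-relator groups]{Convergent presentations of finitely generated subgroups of one-relator groups}
\author{Claude}
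\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finitely generated subgroup $H$ of a one-relator group stably admits a finite convergent presentation: the free product of $H$ with a free group of finite rank has a finite complete rewriting system. This settles the stable form of a question raised by Gray and Linton, with no condition on the relator. The proof rests on a combination theorem for rewriting systems relative to a free subgroup which need not fix a vertex of the Bass--Serre tree. It also applies to finitely presented subgroups of groups with staggered presentations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Convergent presentations of groups}

A monoid presentation with oriented relations is \emph{convergent}, or complete, if every sequence of rewriting steps is finite and the irreducible word at which it stops depends only on the element represented. A finite convergent presentation of a group solves its word problem and provides a regular language of unique representatives, called a rational cross-section.

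The existence of such a presentation passes to finite extensions~\cite{GS}. Whether it passes to subgroups of finite index, or to free factors of groups, is a long-standing problem~\cite{PW}. Following Gray and Linton~\cite{GL}, we say that a group $H$ \emph{stably} admits a finite convergent presentation if $H*F_k$ admits one for some $k\geq0$, where $F_k$ is free of rank~$k$. This property arises when words are replaced by paths in a finite graph, that is, when $H$ is replaced by an equivalent groupoid.

\subsection{One-relator groups and their subgroups}

The problem of finding finite convergent presentations of one-relator groups is recorded in~\cite[Problem~2.9]{DDM}. Gray and Linton~\cite[Section~1]{GL} raise the stronger possibility that every finitely generated subgroup of a one-relator group has one. They prove this when the relator has primitivity rank different from~$2$, which covers the groups with torsion, and when the group is virtually free-by-cyclic. They also prove that finitely presented subgroups of graphs of free groups stably admit finite convergent presentations.

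These results leave the case of primitivity rank~$2$ open in general. That case contains every two-generator relator which is neither primitive nor a proper power. An example is the relator of the Baumslag--Gersten group, for which a finite convergent presentation of the whole group is known~\cite{HM}. Passing to subgroups is a real difficulty: a subgroup of a one-relator group, even of finite index, need not be a one-relator group.

\subsection{Hierarchies and combination theorems}

The method of Magnus and Moldavanskii relates a one-relator group to an HNN extension of a simpler one, along free subgroups called Magnus subgroups~\cite[Chapter~IV]{LS}. We use its topological form, by successive cyclic covers, which goes back to Howie~\cite{How}; see also~\cite{Lin}.

Rewriting systems for graphs of groups are obtained by pushing elements of edge groups across stable letters. This idea appears in work of Hermiller and Shapiro~\cite{HS}, and Gray and Linton~\cite[Section~2]{GL} turn it into a general combination theorem. Their hypothesis is that each vertex group has one system compatible with all the incident edge groups. To iterate such a theorem along a Magnus hierarchy, one must recover the hypothesis for the Magnus subgroups of the resulting group. These may contain the stable letter.

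\subsection{Contributions}

We obtain an inductive statement by working with groupoids. There are two main steps.
\begin{enumerate}
\item We allow a different system for each side of an HNN extension, and add letters which convert one system into the other (Proposition~\ref{prop:hnn}).
\item We construct a system relative to a free subgroupoid containing the stable letters (Proposition~\ref{prop:relative}).
\end{enumerate}
The induction then applies to every finite $2$-complex immersed in a one-relator complex (Theorem~\ref{thm:complexes}). Together with the coherence theorem of Jaikin-Zapirain and Linton~\cite{JL}, it gives our main result (Theorem~\ref{thm:subgroups}).

\begin{thm*}
Let $H$ be a finitely generated subgroup of a one-relator group. Then $H$ is equivalent to a groupoid with a finite convergent presentation, and $H*F_k$ has a finite convergent presentation for some $k\geq0$.
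\end{thm*}

It follows that $H$ has a rational cross-section. In Section~\ref{sec:applications} we also treat groups with staggered presentations. We do not prove that one can take $k=0$, so the question of Gray and Linton is answered here only in its stable form.

\section{Presentations of groupoids by rewriting systems}

Subsection~\ref{subsec:systems} fixes the terminology and relates groupoids to free products. Subsection~\ref{subsec:relative} defines the relative systems on which the induction runs. Subsection~\ref{subsec:termination} gives the termination criterion used throughout.

Graphs are directed and, unless stated otherwise, finite. Paths and morphisms are composed from left to right. Empty paths and identities are denoted by~$1$.

\subsection{Convergent systems}\label{subsec:systems}

A \textbf{rewriting system} $R$, or finite $2$-polygraph, consists of a graph, whose vertices and edges are called \textbf{objects} and \textbf{letters}, and a finite set of \textbf{rules} $u\Rightarrow v$ between parallel directed paths. A rewriting step replaces a factor $u$ of a path by~$v$. A path is \textbf{irreducible} if no step applies to it, and $R$ is \textbf{terminating} if there is no infinite sequence of steps. A system with one object is a string rewriting system.

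Let $\cG$ be a groupoid with finitely many objects. An evaluation of $R$ in $\cG$ is a functor $w\mapsto\val w$ from the category of paths to $\cG$ which identifies the two sides of each rule. We call $\val w$ the \textbf{value} of a path $w$, and $\val p$ the \textbf{location} of an object~$p$.

\begin{defn}
A rewriting system with an evaluation is a \textbf{convergent system for~$\cG$} if it is terminating, every object of $\cG$ is a location, and, for all objects $p$ and $p'$, every morphism $\val p\to\val{p'}$ is the value of exactly one irreducible path from $p$ to~$p'$.
\end{defn}

Such a system is confluent and presents a groupoid equivalent to~$\cG$. When the source and the target are determined by the context, we write $[a]$ for the irreducible path with the same value as $a$, and $[1]$ for the irreducible path whose value is an identity.

\begin{lem}\label{lem:stable}
Let $\cG$ be a connected groupoid with vertex group $H$, and let $R$ be a convergent system for $\cG$ with $n$ objects. Then $H*F_{n-1}$ has a finite convergent presentation.
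\end{lem}

\begin{proof}
Identify all the objects of $R$, keeping the letters and the rules. Every word splits into maximal factors which are paths of $R$, and a rewriting step takes place inside one of them. Either it erases that factor, and the number of factors decreases, or it preserves the decomposition. Hence the new system terminates. Two overlapping left-hand sides form a path of $R$, so the corresponding branching is confluent. By Newman's lemma, the system is convergent.

It presents the monoid obtained by identifying the objects of the groupoid presented by~$R$. In that groupoid, fix an object $o$ and, for each $p\neq o$, a morphism $c_p\colon o\to p$. Put $c_o=1$. Every morphism $p\to p'$ is uniquely of the form $c_p^{-1}hc_{p'}$ with $h\in H$. So the monoid is the free product of $H$ with the free group on the $c_p$, for $p\neq o$.
\end{proof}

\subsection{Relative systems}\label{subsec:relative}

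We write $F(\Lambda)$ for the free groupoid on a graph $\Lambda$. Let $\cK$ be a quotient of $F(\Lambda)$ with the same objects. For a subgraph $E$ of $\Lambda$, an \textbf{$E$-letter} is an edge of $E$ or its formal inverse, and an \textbf{$E$-word} is a path of $E$-letters. The subgroupoid $\gen E$ of $\cK$ consists of the values of the $E$-words and of all the identities. A subgraph $B$ is \textbf{free} if it contains all the vertices and $F(B)\to\cK$ is faithful.

\begin{defn}
Let $B$ be a free subgraph. A \textbf{$B$-system} for $\cK$ is a convergent system for $\cK$ which contains the vertices of $\Lambda$ as objects, called \textbf{base objects}, and the $B$-letters as letters, with their natural evaluation, and which satisfies the following condition.
\begin{enumerate}
\item[(T)] Let $u$ and $u'$ be irreducible paths with the same source, ending at base objects. If neither ends with a $B$-letter and $\val{u'}\in\val u\gen B$, then $u=u'$.
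\end{enumerate}
\end{defn}

This is a groupoid version of the relative systems of~\cite[Section~2]{GL}.

\begin{example}
The usual system for $\mathbb Z^2=\gen{a,b}$ has the irreducible words $a^ib^j$. It is a $\{b\}$-system. It is not an $\{a\}$-system, as the words $b$ and $ab$ show. Exchanging the two generators gives an $\{a\}$-system.
\end{example}

If an irreducible path $u$ ends at a base object, we write $u=vb$, where $b$ is the longest suffix made of $B$-letters, and we call $v$ the \textbf{core} of~$u$.

\begin{lem}\label{lem:core}
Consider a $B$-system and a subgraph $E$ of~$B$. Let $u=vb$ and $u'=v'b'$ be irreducible paths with the same source, ending at base objects.
\begin{enumerate}
\item The word $b$ is freely reduced. If $\val{u'}\in\val u\gen B$, then $v=v'$.
\item If neither path ends with an $E$-letter and $\val{u'}\in\val u\gen E$, then $u=u'$.
\item Assume that $u$ starts at a base object. If $\val u\in\gen B$, then $u=b$. If $\val u\in\gen E$ and $u$ does not end with an $E$-letter, then $u$ is empty.
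\end{enumerate}
\end{lem}

\begin{proof}
A path $ee^{-1}$ has the same value as the empty path, so it is reducible. The rest of~(1) is (T) applied to the cores. In~(2), we have $v=v'$, and hence $\val{b'}=\val{bc}$ for a freely reduced $E$-word~$c$. The word $bc$ is freely reduced, so $b'=bc$, and $c$ must be empty. For~(3), compare $u$ with the empty path.
\end{proof}

\subsection{A termination criterion}\label{subsec:termination}

Let $R_0$ be a terminating system, whose letters and paths we call \textbf{ordinary}. We adjoin finitely many letters, called \textbf{markers}. Each marker has a positive integer weight and is either \textbf{forward} or \textbf{backward}. We consider three kinds of rules, where $a$ is an ordinary letter and $w$ is an ordinary path:
\begin{itemize}
\item forward transfers $a\mu_1\cdots\mu_j\Rightarrow\mu_1'\cdots\mu_j'w$, where $j\geq1$, and $\mu_i$ and $\mu_i'$ are forward markers of the same weight;
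\item backward transfers $\mu a\Rightarrow w\mu'$, where $\mu$ and $\mu'$ are backward markers of the same weight;
\item collapses, which are rules that strictly decrease the total weight of the markers.
\end{itemize}

\begin{lem}\label{lem:termination}
Adjoining finitely many transfers and collapses to $R_0$ gives a terminating system.
\end{lem}

\begin{proof}
Suppose that there is an infinite sequence of steps. No step increases the total weight, so we may assume that no collapse occurs. Then the number $m$ of markers is constant, and so is the direction of the $i$th marker. The markers cut each path into ordinary segments $S_0,\dots,S_m$.

Draw an arrow from $i-1$ to $i$ if the $i$th marker is forward, and from $i$ to $i-1$ otherwise. These arrows generate a partial order on $\{0,\dots,m\}$. A transfer deletes a letter from one segment and appends a path to a strictly greater one.

Choose a minimal $i$ such that infinitely many steps affect $S_i$. From some point on, nothing is appended to $S_i$. So $S_i$ is only rewritten by $R_0$, or loses its first or last letter. By keeping the lost letters in place, we see that it is rewritten only finitely often. After that it can only get shorter, a contradiction.
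\end{proof}

\section{HNN extensions of groupoids}

This section contains the two combination results. We recall the normal form theorem in Subsection~\ref{subsec:britton}, and construct a convergent system for an HNN extension in Subsection~\ref{subsec:hnn}. Subsections~\ref{subsec:statement} to~\ref{subsec:closing} extend it to a relative system.

\subsection{Reduced expressions}\label{subsec:britton}

Throughout the section, $\eps$ and $\delta$ denote signs, and the following data are fixed:
\begin{itemize}
\item a graph $\Lambda_0$ and a quotient $\cK$ of $F(\Lambda_0)$ with the same objects;
\item free subgraphs $B_+$ and $B_-$, and a $B_\eps$-system $R_\eps$ for $\cK$ for each sign;
\item subgraphs $E_\eps\subseteq B_\eps$ and a graph isomorphism $\varphi\colon E_-\to E_+$.
\end{itemize}
Put $\varphi_+=\varphi$ and $\varphi_-=\varphi^{-1}$. The \textbf{HNN extension} $\cH$ is obtained from $\cK$ by adjoining an invertible morphism $t_x\colon x\to\varphi(x)$ for each vertex $x$ of $E_-$, subject to $et_y=t_x\varphi(e)$ for each edge $e\colon x\to y$ of~$E_-$. We omit the subscripts. Thus $t^\eps$ goes from a vertex $x$ of $E_{-\eps}$ to the vertex $\varphi_\eps(x)$ of $E_\eps$.

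An expression $k_0t^{\eps_1}k_1\cdots t^{\eps_n}k_n$, with all $k_i$ in $\cK$, is \textbf{reduced} if there is no $i$ with $0<i<n$, $\eps_{i+1}=-\eps_i$ and $k_i\in\gen{E_{\eps_i}}$. Every morphism of $\cH$ has a reduced expression. The following is the normal form theorem for graphs of groups, applied after choosing base points in the components of $\Lambda_0$ and~$E_-$.

\begin{thm}[\cite{Hig}, {\cite[Section~I.5]{Ser}}]\label{thm:britton}
The functor $\cK\to\cH$ is faithful. If two reduced expressions $k_0t^{\eps_1}\cdots t^{\eps_n}k_n$ and $k_0't^{\eps_1'}\cdots t^{\eps_{m}'}k_{m}'$ represent the same morphism, then $m=n$ and $\eps_i'=\eps_i$ for all $i$. If moreover $n\geq1$, then $k_0'\in k_0\gen{E_{-\eps_1}}$.
\end{thm}

We write $|g|$ for the number $n$ associated with a morphism~$g$.

\subsection{A convergent system for the extension}\label{subsec:hnn}

Let $N_\eps$ be a copy of $R_\eps$. The system $N$ is the disjoint union of $N_+$ and $N_-$, together with the following forward markers:
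\begin{itemize}
\item a marker $\sigma$ of weight $3$ and identity value, from each object of $N_\eps$ to the base object of $N_{-\eps}$ with the same location;
\item a marker $\tau$ of weight $2$ and value $t^\eps$, from each base object $x$ of $N_{-\eps}$ lying in $E_{-\eps}$ to the base object $\varphi_\eps(x)$ of~$N_\eps$.
\end{itemize}
We give the same name to all the markers of one family. A displayed rule stands for all its composable instances, and the markers on its right-hand side are those which make the two sides parallel. The additional rules of $N$ are
\begin{equation}\label{eq:N}
a\sigma\Rightarrow\sigma[a],\qquad
e\tau\Rightarrow\tau\varphi_\eps(e),\qquad
\sigma\sigma\Rightarrow[1],\qquad
\tau\tau\Rightarrow1.
\end{equation}
Here $a$ is an ordinary letter, $e$ is an $E_{-\eps}$-letter of $N_{-\eps}$, and brackets denote ordinary paths. Two consecutive markers $\tau$ have opposite signs, so all these rules preserve values.

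A \textbf{stem} is an irreducible path of $N$ which is empty or ends with~$\tau$.

\begin{lem}\label{lem:stem}
\begin{enumerate}
\item If $s$ is a stem, then evaluating $s$ and multiplying on the right by a morphism of $\cK$ gives a reduced expression.
\item If two stems $s$ and $s'$ have the same source and $\val{s'}\in\val s\cK$, then $s=s'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $s=u_0\tau u_1\tau\cdots u_{n-1}\tau$, where the markers $\tau$ have signs $\eps_1,\dots,\eps_n$. By~\eqref{eq:N}, each $u_i$ is of the form $w$ or $\sigma w$, where $w$ is an irreducible path of $N_{-\eps_{i+1}}$ not ending with an $E_{-\eps_{i+1}}$-letter. Moreover, $u_i$ is not empty if $i>0$.

If $i>0$ and $\eps_{i+1}=-\eps_i$, then $u_i$ starts and ends in $N_{\eps_i}$, so it contains no~$\sigma$. Lemma~\ref{lem:core}(3) gives $\val{u_i}\notin\gen{E_{\eps_i}}$. This proves~(1).

For~(2), Theorem~\ref{thm:britton} shows that $s$ and $s'$ have the same signs. If $n=0$, both stems are empty. Otherwise, $u_0$ and $u_0'$ start at the same object and end in the same copy $N_{-\eps_1}$. So both contain $\sigma$, or neither does. Their values lie in the same coset of $\gen{E_{-\eps_1}}$, hence $u_0=u_0'$ by Lemma~\ref{lem:core}(2). Cancel $u_0\tau$ and conclude by induction.
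\end{proof}

\begin{prop}\label{prop:hnn}
The system $N$ is a convergent system for~$\cH$.
\end{prop}

\begin{proof}
It terminates by Lemma~\ref{lem:termination}. Every morphism of $\cH$ is the value of a path between any two objects with the appropriate locations, and hence of an irreducible one. An irreducible path is of the form $sw$ or $s\sigma w$, where $s$ is a stem and $w$ is ordinary. The source and the value determine $s$, by Lemma~\ref{lem:stem}. The target then determines whether $\sigma$ occurs. Finally, $w$ is determined because $\cK\to\cH$ is faithful and each $R_\eps$ is convergent for~$\cK$.
\end{proof}

\subsection{Subgroupoids containing the stable letters}\label{subsec:statement}

For the rest of the section, we make two further assumptions.
\begin{enumerate}
\item[(A1)] No vertex returns to itself under iteration of the partial map~$\varphi$.
\item[(A2)] We are given a subgraph $C_0\subseteq B_+\cap B_-$ containing all the vertices, such that $\varphi(C_0\cap E_-)=C_0\cap E_+$.
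\end{enumerate}
Let $\Lambda$ be the quotient of $\Lambda_0$ identifying $E_-$ with $E_+$ along $\varphi$, and let $C$ be the image of~$C_0$. Let $\cG$ be the quotient of $F(\Lambda)$ by the images of the relations of~$\cK$. There is a functor $q\colon\cH\to\cG$ sending each $t_x$ to an identity. We denote by $\cC$ the subgroupoid of $\cH$ generated by $C_0$ and the~$t_x$.

\begin{lem}\label{lem:collapse}
The functor $q$ is an equivalence, and $C$ is free in $\cG$. A morphism of $\cH$ lies in $\cC$ if, and only if, its image lies in $\gen C$. In that case it has a reduced expression with all $k_i$ in $\gen{C_0}$.
\end{lem}

\begin{proof}
By (A1), the arrows $t_x$ form a forest, whose components are the fibres of $q$ on vertices. Contracting this forest turns the presentation of $\cH$ into a presentation of $\cG$. Hence $q$ is an equivalence. This argument uses only~(A1).

Similarly, the HNN extension $\cC'$ of $F(C_0)$ along $C_0\cap E_-$ and $C_0\cap E_+$ maps to $F(C)$ by an equivalence. Both $C_0$ and $E_\eps$ lie in the free subgraph $B_\eps$, so $\gen{C_0}\cap\gen{E_\eps}=\gen{C_0\cap E_\eps}$. A reduced expression in $\cC'$ therefore remains reduced in $\cH$. By Theorem~\ref{thm:britton}, the functor $\cC'\to\cH$ is faithful, with image~$\cC$. The remaining assertions follow.
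\end{proof}

\begin{prop}\label{prop:relative}
The groupoid $\cG$ has a $C$-system.
\end{prop}

The proof occupies the next two subsections. A coset $g\cC$ spans a subtree of the Bass--Serre tree, and we represent it by a path which stops on first reaching that subtree. Such a path enters its last vertex through some $E_\eps$, and one has to recognise when its last syllable lies in $\gen{E_\eps}\gen{C_0}$. For this reason the last syllable is written in $R_\eps$, the system attached to the edge by which it is entered. Every earlier syllable is written in the system attached to the edge by which it is left.

\subsection{Rewriting the last syllable}\label{subsec:last}

We enlarge $N$ to a system $P$ by adding five components:
\begin{itemize}
\item for each sign, a second copy $L_\eps$ of $R_\eps$;
\item for each sign, a system $D_\eps$ whose objects are the vertices of $\Lambda_0$, whose letters are the $E_\eps$-letters, and whose rules are the free cancellations;
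\item a system $Z$ whose objects are the vertices of $\Lambda$, whose letters are the $C$-letters, and whose rules are the free cancellations.
\end{itemize}
The new markers are listed below, where $x$ denotes a vertex of $\Lambda_0$. In $L_+$ and $L_-$, it stands for the corresponding base object.
\[
\begin{array}{c|l|l|l|c}
 & \text{source} & \text{target} & \text{direction} & \text{weight}\\ \hline
\lambda & \text{any object of $N_\eps$ located at $x$} & x\text{ in }L_\eps & \text{forward} & 3\\
\rho & x\text{ in }L_\eps & x\text{ in }D_\eps & \text{forward} & 1\\
\zeta & x\text{ in }D_\eps & q(x)\text{ in }Z & \text{forward} & 1\\
\kappa & x\text{ in }L_{-\eps} & \text{any object of $L_\eps$ or $D_\eps$ located at $x$} & \text{backward} & 2\\
\eta & x\text{ in }D_{-\eps},\text{ for }x\in E_{-\eps} & \varphi_\eps(x)\text{ in }D_\eps & \text{backward} & 1
\end{array}
\]
Paths avoiding $Z$ have values in $\cH$: the marker $\eta$ has value $t^\eps$, and $\lambda$, $\rho$, $\kappa$ have identity values. All paths have values in $\cG$, by applying $q$ and sending $\zeta$ to an identity. Since $q$ is faithful, two parallel paths avoiding $Z$ have the same value in $\cH$ if they do in~$\cG$.

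The new transfers are
\begin{equation}\label{eq:transfers}
\begin{gathered}
a\lambda\Rightarrow\lambda[a],\qquad
e\rho\Rightarrow\rho e,\qquad
c\zeta\Rightarrow\zeta q(c),\qquad
c\rho\zeta\Rightarrow\rho\zeta q(c),\\
\kappa a\Rightarrow[a]\kappa,\qquad
\eta e\Rightarrow\varphi_{-\eps}(e)\eta.
\end{gathered}
\end{equation}
Here $a$ is any ordinary letter, $e$ is an $E_\eps$-letter of $L_\eps$ or $D_\eps$, and $c$ is a $C_0$-letter of $L_\eps$ or $D_\eps$. The new collapses are
\begin{equation}\label{eq:collapses}
\begin{gathered}
\sigma\lambda\Rightarrow\lambda\kappa,\qquad
\tau\lambda\rho\Rightarrow\lambda\rho\eta,\qquad
\kappa\rho\Rightarrow\kappa,\qquad
\kappa\zeta\Rightarrow\rho\zeta,\\
\eta\eta\Rightarrow1,\qquad
\eta\zeta\Rightarrow\zeta,\qquad
\kappa\kappa\Rightarrow
\begin{cases}
[1] & \text{if the target is in $L_+$ or $L_-$,}\\
\rho & \text{if the target is in $D_+$ or $D_-$.}
\end{cases}
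\end{gathered}
\end{equation}
For example, the left-hand side $\tau\lambda\rho$ visits $N_{-\eps}$, $N_\eps$, $L_\eps$, $D_\eps$, while the right-hand side $\lambda\rho\eta$ visits $N_{-\eps}$, $L_{-\eps}$, $D_{-\eps}$, $D_\eps$. Both have value $t^\eps$, and the weight drops from $6$ to~$5$. All the rules preserve values, and $P$ terminates by Lemma~\ref{lem:termination}.

\begin{lem}\label{lem:P}
Let $u$ and $u'$ be irreducible paths of $P$ with the same source, lying in $N$, $L_+$ or~$L_-$.
\begin{enumerate}
\item If both end with $\zeta$ and $\val{u'}\in\val u\gen C$, then $u=u'$.
\item If they have the same target and the same value, then $u=u'$.
\end{enumerate}
\end{lem}

\begin{proof}
No letter of $P$ leads back into $N$. So, for targets in $N$, assertion~(2) is Proposition~\ref{prop:hnn}. From now on, the targets are outside~$N$.

\emph{Shape of the irreducible paths.}
The marker $\lambda$ cannot be preceded by an ordinary letter or by~$\sigma$. Hence $u$ begins with a path $s$ which is a stem followed by $\lambda$ if the source is in $N$, and is empty otherwise. We call $s$ \emph{long} if it contains~$\tau$. Let $L_\eps$ be the component in which $s$ ends. If $s$ is long, then $\eps$ is the sign of its last marker~$\tau$. By Lemma~\ref{lem:stem}, the path $s$ is determined by its source and the coset $\val s\cK$.

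By~\eqref{eq:transfers} and~\eqref{eq:collapses}, the marker $\kappa$ can only be followed by $\eta$, and nothing can follow~$\eta$. So $u$ has one of the forms
\[
sw,\qquad sw\kappa,\qquad sw\kappa\eta,\qquad sw\rho d,\qquad sw\rho d\eta,\qquad sw\rho d\zeta z,
\]
where $w$, $d$ and $z$ are irreducible paths of $L_\eps$, $D_\eps$ and $Z$. Irreducibility also imposes the following conditions.
\begin{enumerate}
\item[(a)] If $\rho$ occurs, then $w$ does not end with an $E_\eps$-letter. If moreover $s$ is long, then $w$ is not empty, so $\val w\notin\gen{E_\eps}$ by Lemma~\ref{lem:core}(3).
\item[(b)] If $\zeta$ occurs, then $d$ does not end with a $C_0$-letter. If moreover $d$ is empty, then neither does~$w$.
\end{enumerate}

\emph{Targets in $L_\delta$.}
The value determines $s$, and hence $\eps$. The path is $sw$ if $\eps=\delta$, and $sw\kappa$ otherwise. In both cases the source, the target and the value of $w$ are determined, so $w$ is determined.

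\emph{Targets in $D_\delta$.}
First consider paths without~$\eta$. The value again determines $s$. If $\eps=-\delta$, the path is $sw\kappa$, and $w$ is determined as before. If $\eps=\delta$, the path is $sw\rho d$. Then $w$ is determined by~(a) and Lemma~\ref{lem:core}(2), and the freely reduced word $d$ is determined by its value. Removing the last letter shows that there is also at most one path ending with $\eta$.

It remains to see that the two kinds do not occur together. Let $y$ be an irreducible path without $\eta$, of the above shape, ending in $D_\delta$ at a vertex of $E_\delta$. Then
\begin{equation}\label{eq:longer}
|\val y\,t^{-\delta}|=|\val y|+1.
\end{equation}
Indeed, appending $t^{-\delta}$ can only give an expression which is not reduced if $s$ is long, $\eps=\delta$ and the last syllable lies in $\gen{E_\delta}$. This is excluded by~(a). Now suppose that $y$ and $y'\eta$ are irreducible, parallel and of the same value, with no $\eta$ in~$y$. Applying~\eqref{eq:longer} to $y'$ gives $|\val y|=|\val{y'}|+1$. Applying it to $y$ gives $|\val{y'}|=|\val y|+1$, a contradiction.

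\emph{Targets in $Z$.}
We prove~(1). Write $u=sw\rho d\zeta$ and $w=vb$, where $v$ is the core. By~(a) and~(b), the $B_\eps$-word $bd$ is freely reduced, it does not end with a $C_0$-letter, and $d$ is its longest suffix of $E_\eps$-letters. Put $k=\val w\,\val d$ and $h=\val sk$, computed in $\cH$. We claim that
\begin{equation}\label{eq:double}
k\notin\gen{E_\eps}\gen{C_0}\qquad\text{if $s$ is long.}
\end{equation}
Otherwise, $\val w\in\gen{B_\eps}$, so $w=b$ by Lemma~\ref{lem:core}(3). The freely reduced word $bd$ is then an $E_\eps$-word followed by a $C_0$-word. It does not end with a $C_0$-letter, so it is an $E_\eps$-word. Thus $w$ is empty, contradicting~(a).

Use the same notation, with primes, for $u'$. By Lemma~\ref{lem:collapse}, we have $h'=hc$, where $c$ has a reduced expression $c_0t^{\delta_1}\cdots t^{\delta_m}c_m$ with all $c_i$ in $\gen{C_0}$. By~\eqref{eq:double}, the expression
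\[
\val s\,(kc_0)\,t^{\delta_1}c_1\cdots t^{\delta_m}c_m
\]
is reduced, so $|h'|=|h|+m$. Exchanging $u$ and $u'$ gives $|h|=|h'|+m$. Hence $m=0$ and $h'\in h\gen{C_0}$.

It follows that $s=s'$ and $k'\in k\gen{C_0}$. Since $E_\eps$ and $C_0$ lie in $B_\eps$, Lemma~\ref{lem:core}(1) gives $v=v'$. The words $bd$ and $b'd'$ are freely reduced, do not end with a $C_0$-letter, and represent the same coset of $\gen{C_0}$ in the free groupoid $\gen{B_\eps}$. So they are equal. Therefore $d=d'$ and $b=b'$, which proves~(1).

Finally, let $u$ and $u'$ have the same target in $Z$ and the same value. By~(1), they agree up to~$\zeta$. What remains is a pair of freely reduced $C$-words with the same value, and these are equal because $C$ is free.
\end{proof}

\subsection{Inverting the markers}\label{subsec:closing}

The system $P$ does not present a groupoid, since no path returns to~$N$. We now add the missing letters.

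\begin{proof}[Proof of Proposition~\ref{prop:relative}]
For each object $p$ outside $N$, we define an object $p^*$ of $N$ and a path $\nu_p$ starting at~$p^*$.
\begin{itemize}
\item If $p$ is in $L_\eps$ or $D_\eps$, then $p^*$ is the base object of $N_\eps$ with the same location. We put $\nu_p=\lambda$ in the first case and $\nu_p=\lambda\rho$ in the second.
\item If $p$ is in $Z$, then $p^*$ is a base object of $N_+$, chosen so that $q(p^*)=p$. We put $\nu_p=\lambda\rho\zeta$.
\end{itemize}
The path $\nu_p$ ends in the component of $p$, and it ends at $p$ itself if $p$ is in $D_\eps$ or $Z$. No left-hand side of a rule of $P$ can overlap an initial factor~$\nu_p$. Hence rewriting preserves this factor, and $\nu_pu$ is irreducible whenever $u$ is.

Let $R$ be obtained from $P$ by adding a letter $\omega_p\colon p\to p^*$, with identity value in $\cG$, for each $p$ outside $N$, and the rules
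\[
a\omega_{p'}\Rightarrow\omega_p[a],\qquad
\lambda\omega_p\Rightarrow[1],\qquad
\omega_p\nu_p\Rightarrow[1].
\]
In the first rule, $a\colon p\to p'$ is any letter of $P$ with source outside~$N$. In the first two rules, brackets denote paths of $N$, which is a convergent system for $\cG$ by Proposition~\ref{prop:hnn} and Lemma~\ref{lem:collapse}. In the third, $[1]$ is a path of the component containing~$p$.

Regard all the letters of $P$ as ordinary, and the $\omega_p$ as forward markers of weight~$1$. Lemma~\ref{lem:termination} shows that $R$ terminates. Every object of $R$ is joined to $N$, in both directions, by paths with identity value. So every morphism of $\cG$ is the value of an irreducible path between any two objects with the appropriate locations.

We take the objects of $Z$ as base objects, and its letters as the $C$-letters. It remains to prove uniqueness and~(T). Let $u$ and $u'$ be irreducible paths with the same source $p$. Assume either that they have the same target and value, or that they satisfy the hypotheses of~(T). A letter $\omega$ can only occur as the first letter of an irreducible path, which leaves three cases.

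If both paths begin with $\omega_p$, we remove it and apply Lemma~\ref{lem:P}.

If neither does, they are paths of $P$. We apply Lemma~\ref{lem:P} directly when $p$ is in $N$ or $L_\eps$. When $p$ is in $D_\eps$ or $Z$, we apply it to $\nu_pu$ and $\nu_pu'$.

Suppose finally that $u$ is a path of $P$ and $u'=\omega_pu''$. After appending a $C$-word to $u$ if necessary, we obtain a path of $P$ from $p$ with the same target and value as~$u''$. Precede it by $\nu_p$ and, if $p$ is in $L_\eps$, by an ordinary path with identity value joining the target of $\nu_p$ to~$p$. The result rewrites in $P$ to an irreducible path beginning with $\nu_p$. By Lemma~\ref{lem:P}(2), this path is~$u''$. Then $u'$ is reducible, a contradiction.
\end{proof}

\section{Convergent presentations from Magnus hierarchies}

We now apply Proposition~\ref{prop:relative} inductively. Subsection~\ref{subsec:main} states the result, and Subsections~\ref{subsec:circle} and~\ref{subsec:step} contain the initial case and the inductive step.

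\subsection{Main statement and sketch of proof}\label{subsec:main}

Let $\Gamma$ be a graph, and let $r$ be a nonempty, cyclically reduced, closed $\Gamma$-word. We denote by $\Gamma_r$ the subgraph traversed by~$r$.

\begin{defn}
A \textbf{complex over $(\Gamma,r)$} is a pair $Y=(\Lambda,\cS)$, where $\Lambda$ is a finite graph with a locally injective graph morphism $\pi\colon\Lambda\to\Gamma$, and $\cS$ is a set of closed $\Lambda$-words mapped to $r$ by~$\pi$. Its \textbf{fundamental groupoid} $\Pi(Y)$ is the quotient of $F(\Lambda)$ by the relations $s=1$, for $s\in\cS$. For an edge $a$ of $\Gamma_r$, the \textbf{Magnus subgraph} $\Lambda^a$ is obtained from $\Lambda$ by deleting the edges which lie over~$a$.
\end{defn}

The graph $\Lambda$ need not be connected, and $\cS$ need not contain every closed lift of~$r$.

\begin{thm}\label{thm:complexes}
Let $Y=(\Lambda,\cS)$ be a complex over $(\Gamma,r)$, and let $a$ be an edge of $\Gamma_r$. Then $\Lambda^a$ is free in $\Pi(Y)$, and $\Pi(Y)$ has a $\Lambda^a$-system.
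\end{thm}

The first assertion is a form of Magnus's Freiheitssatz. We prove both by induction on the nonnegative integer
\[
\operatorname{cx}(r)=(\text{length of }r)-(\text{number of vertices of }\Gamma_r).
\]
If $\Gamma_r$ is a circle, we write down a system. Otherwise, $r$ lifts to a cyclic cover, where it has smaller complexity. A finite part of that cover exhibits $\Pi(Y)$ as equivalent to an HNN extension.

\subsection{The case of a circle}\label{subsec:circle}

Assume that $\Gamma_r$ has first Betti number~$1$. Since $r$ is cyclically reduced, $\Gamma_r$ is a circle and $r$ runs $k\geq1$ times around it. After reversing some edges, we may assume that $r$ contains no inverse letter.

Call an edge $\alpha$ over $a$ \emph{bound} if it occurs in an element of $\cS$. Reading that element cyclically from $\alpha$ gives a closed path
\[
\alpha_1c_1\alpha_2c_2\cdots\alpha_kc_k,\qquad\alpha_1=\alpha,
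\]
where the $\alpha_i$ are bound and the $c_i$ are directed paths of $\Lambda^a$. This path depends only on $\alpha$, because $\pi$ is locally injective. We read its indices modulo~$k$.

Consider the system whose objects are the vertices of $\Lambda$ and whose letters are the $\Lambda$-letters. Its rules are the free cancellations of the edges which are not bound and, for each bound edge $\alpha$,
\begin{equation}\label{eq:circle}
\alpha^{-1}\Rightarrow c_1\alpha_2\cdots\alpha_kc_k,\qquad
\alpha_1c_1\cdots c_{k-1}\alpha_k\Rightarrow c_k^{-1}.
\end{equation}
These rules hold in $\Pi(Y)$. They reduce $\alpha\alpha^{-1}$, $\alpha^{-1}\alpha$ and $\alpha_1c_1\cdots\alpha_kc_k$ to empty paths, so they present $\Pi(Y)$. Each step lexicographically decreases the triple formed by the number of inverses of bound edges, the number of bound edges, and the length. Hence the system terminates.

Apart from the overlaps between free cancellations, the only overlaps are between two rules of the second kind in~\eqref{eq:circle}. They occur in the paths $\alpha_1c_1\cdots\alpha_{k+j}$ with $1\leq j<k$. The two results are
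\[
c_k^{-1}c_k\,\alpha_1c_1\cdots\alpha_j\qquad\text{and}\qquad\alpha_1c_1\cdots\alpha_j\,c_jc_j^{-1},
\]
and both reduce to $\alpha_1c_1\cdots\alpha_j$. So the system is convergent.

Freely reduced $\Lambda^a$-words are irreducible, which shows that $\Lambda^a$ is free. Every left-hand side, other than a cancellation in $\Lambda^a$, ends with a letter over~$a$. So if $u$ is irreducible and does not end with a $\Lambda^a$-letter, then $uc$ is irreducible for every freely reduced $\Lambda^a$-word $c$ composable with it. Condition~(T) follows.

\subsection{The inductive step}\label{subsec:step}

Assume that $\Gamma_r$ has first Betti number at least~$2$. There is then a function $h$ from the edges of $\Gamma$ to $\mathbb Z$ whose signed sum along $r$ is zero, and whose restriction to $\Gamma_r$ is not a coboundary. Let $\widetilde\Gamma$ be the corresponding infinite cover. Its vertices and edges are the pairs $(\gamma,n)$, where $\gamma$ is a vertex or an edge of $\Gamma$, and $n\in\mathbb Z$ is called the level. For $e\colon x\to y$, the edge $(e,n)$ goes from $(x,n)$ to $(y,n+h(e))$.

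Fix a lift $\tilde r$ of $r$. It is closed and cyclically reduced. If it visited only one vertex over each vertex of $\Gamma_r$, the levels of these vertices would exhibit $h$ as a coboundary on $\Gamma_r$. Hence $\operatorname{cx}(\tilde r)<\operatorname{cx}(r)$.

We choose a nonempty finite interval of integers $I_\gamma$ for each $\gamma$. For $\gamma=a$, we take the \emph{smallest} interval containing the levels of the lifts of $a$ traversed by~$\tilde r$. We choose the intervals of the other edges, and then those of the vertices, large enough for
\[
\Gamma_0=\{(\gamma,n):n\in I_\gamma\}
\]
to be a subgraph containing $\tilde r$. The edges $a_+=(a,\min I_a)$ and $a_-=(a,\max I_a)$, which may coincide, are both traversed by~$\tilde r$.

Let $\Lambda_0$ be the pullback of $\Gamma_0$. It consists of the pairs $(\xi,n)$, where $\xi$ is a vertex or an edge of $\Lambda$ and $n\in I_{\pi(\xi)}$. Its map to $\Gamma_0$ is locally injective. Each element of $\cS$ has a unique lift over $\tilde r$, and this lift is closed. We thus obtain a complex $Y_0$ over $(\Gamma_0,\tilde r)$. Put
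\[
\cK=\Pi(Y_0),\qquad B_+=\Lambda_0^{a_+},\qquad B_-=\Lambda_0^{a_-}.
\]
By the induction hypothesis, each $B_\eps$ is free and $\cK$ has a $B_\eps$-system.

Let $E_-$ consist of the $(\xi,n)$ in $\Lambda_0$ such that $(\xi,n+1)$ is in $\Lambda_0$. This is a subgraph. Put $\varphi(\xi,n)=(\xi,n+1)$ and $E_+=\varphi(E_-)$. Then $E_\eps\subseteq B_\eps$, and (A1) holds because $\varphi$ raises levels. Let $C_0$ be obtained from $\Lambda_0$ by deleting all the edges over~$a$. It satisfies~(A2).

Each $I_\gamma$ is a nonempty interval, so the quotient of $\Lambda_0$ by $\varphi$ is $\Lambda$. The image of $C_0$ is $\Lambda^a$, and the groupoid $\cG$ of Subsection~\ref{subsec:statement} is $\Pi(Y)$. Lemma~\ref{lem:collapse} and Proposition~\ref{prop:relative} now complete the proof of Theorem~\ref{thm:complexes}.\qed

\begin{example}
Let $\Lambda=\Gamma$ be the rose on $a$ and $b$, and let $r=bab^{-1}aba^{-1}b^{-1}a^{-2}$ be the Baumslag--Gersten relator. Take $h(a)=0$ and $h(b)=1$. Then $\Gamma_0$ can be chosen to consist of two loops $a_0$ and $a_1$ joined by an edge over~$b$. The groupoid $\cK$ is equivalent to the group
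\[
\langle a_0,a_1\mid a_1a_0a_1^{-1}=a_0^2\rangle,
\]
and $E_-$ and $E_+$ are the two loops. The Magnus subgroup $\gen b$ is generated by the stable letter, so it fixes no vertex of the Bass--Serre tree. This is why Proposition~\ref{prop:hnn} does not suffice for the induction.
\end{example}

\section{Applications of Theorem~\ref{thm:complexes}}\label{sec:applications}

We deduce the theorem of the introduction in Subsection~\ref{subsec:subgroups}, and treat staggered presentations in Subsection~\ref{subsec:staggered}. Subsection~\ref{subsec:factor} explains what remains open.

\subsection{Subgroups of one-relator groups}\label{subsec:subgroups}

We use the following coherence theorem.

\begin{thm}[Jaikin-Zapirain and Linton~\cite{JL}]\label{thm:coherence}
Every finitely generated subgroup of a one-relator group is finitely presented.
\end{thm}

The next lemma is a standard consequence of Stallings's description of subgroups of free groups by graphs~\cite{Sta}; compare~\cite{LW}.

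\begin{lem}\label{lem:realise}
Let $G=\langle A\mid r_1,\dots,r_n\rangle$ with $A$ finite, and let $H$ be a finitely presented subgroup of~$G$. There are a finite connected graph $\Lambda$, with a locally injective morphism to the rose on $A$, and a finite set $\cS$ of closed $\Lambda$-words, each labelled by some $r_j$, such that the vertex group of $F(\Lambda)/\cS$ is isomorphic to~$H$.
\end{lem}

\begin{proof}
Take a finite presentation of $H$ on generators $h_1,\dots,h_m$, and words $w_i$ over $A$ representing them. Substitute the $w_i$ into the relators of $H$. In the free group on $A$, each of the resulting words is a product of conjugates of the $r_j^{\pm1}$. Let $U$ be the finite set of the conjugates $ur_ju^{-1}$ which are used, and let $K$ be the subgroup generated by $U$ and the~$w_i$.

In the based cover of the rose corresponding to $K$, each element of $U$ gives a path labelled $u$ followed by a closed path labelled $r_j$. Let $\cS$ be the set of these closed paths. Let $\Lambda$ be a finite connected subgraph containing all these paths and the loops labelled~$w_i$. Its fundamental group is~$K$.

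The vertex group $Q$ of $F(\Lambda)/\cS$ is the quotient of $K$ by the normal closure of $U$ in~$K$. It is generated by the $w_i$, and these satisfy the relations of $H$. So there is a surjection $H\to Q$. Its composite with the natural map $Q\to G$ is the inclusion of $H$, hence it is an isomorphism.
\end{proof}

\begin{thm}\label{thm:subgroups}
Let $H$ be a finitely generated subgroup of a one-relator group. Then $H$ is equivalent to a groupoid with a finite convergent presentation, and $H*F_k$ has a finite convergent presentation for some $k\geq0$.
\end{thm}

\begin{proof}
The subgroup $H$ lies in a free factor generated by finitely many letters, including those of the relator. So we may assume that the ambient group is $\langle A\mid r\rangle$, with $A$ finite and $r$ cyclically reduced. If $r$ is empty, then $H$ is free and there is nothing to prove.

Otherwise, Theorem~\ref{thm:coherence} and Lemma~\ref{lem:realise} provide a connected complex $Y$ over the rose on $A$ and the word $r$, whose fundamental groupoid has vertex group~$H$. By Theorem~\ref{thm:complexes}, there is a convergent system for $\Pi(Y)$. This is the first assertion, and the second follows from Lemma~\ref{lem:stable}.
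\end{proof}

\begin{cor}
Every finitely generated subgroup of a one-relator group has a rational cross-section.
\end{cor}

\begin{proof}
Take a convergent system for $\Pi(Y)$ as above. For each object, choose a morphism of $\Pi(Y)$ from a base vertex to its location. These choices assign an element of $H$ to every letter. The irreducible closed paths at a fixed object form a regular language, since they are defined by finitely many local conditions, and this language maps bijectively onto~$H$.
\end{proof}

\subsection{Staggered presentations}\label{subsec:staggered}

A finite presentation $\langle A\mid r_1,\dots,r_n\rangle$, with $n\geq1$ and cyclically reduced relators, is \textbf{staggered} if there is a linearly ordered subset $A'$ of $A$ with the following property. Each $r_j$ involves a letter of $A'$, and the least such letter $m_j$ and the greatest such letter $M_j$ are both strictly increasing in~$j$.

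\begin{thm}
Every finitely presented subgroup of a group with a finite staggered presentation stably admits a finite convergent presentation.
\end{thm}

\begin{proof}
Remove from $A'$ the letters lying in none of the intervals $[m_j,M_j]$, and put
\[
A_j=(A\setminus A')\cup[m_j,M_j].
\]
Each letter belongs to $A_j$ for a nonempty interval of indices~$j$. Moreover, $A_j\cap A_{j+1}$ contains neither $m_j$ nor $M_{j+1}$.

Take $\Lambda$ and $\cS$ as in Lemma~\ref{lem:realise}. Let $\Lambda_j$ consist of all the vertices of $\Lambda$ and the edges labelled in $A_j$. Together with the elements of $\cS$ labelled $r_j$, it is a complex $Y_j$ over the rose on $A_j$ and the word~$r_j$. Put
\[
\Lambda_0=\bigsqcup_j\Lambda_j,\qquad
\cK=\bigsqcup_j\Pi(Y_j),\qquad
B_-=\bigsqcup_j\Lambda_j^{m_j},\qquad
B_+=\bigsqcup_j\Lambda_j^{M_j}.
\]
By Theorem~\ref{thm:complexes}, each $B_\eps$ is free and $\cK$ has a $B_\eps$-system.

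For $j<n$, place the copy of $\Lambda_j\cap\Lambda_{j+1}$ lying in $\Lambda_j$ in $E_-$, and the copy lying in $\Lambda_{j+1}$ in $E_+$. Let $\varphi$ identify the two copies. Then $E_\eps\subseteq B_\eps$, condition (A1) holds, and the quotient of $\Lambda_0$ by $\varphi$ is $\Lambda$. As in Lemma~\ref{lem:collapse}, the HNN extension is equivalent to $F(\Lambda)/\cS$. We conclude by Proposition~\ref{prop:hnn} and Lemma~\ref{lem:stable}.
\end{proof}

\subsection{The free factor}\label{subsec:factor}

The systems constructed above have many objects. These record the vertices of the immersed graph and, at each level of the hierarchy, which of the systems is in use. The factor $F_k$ appears when they are identified, and our argument does not remove it.

Theorem~\ref{thm:subgroups} does reduce the original question of Gray and Linton to the free factor problem of~\cite{PW}. If some finitely generated subgroup $H$ of a one-relator group has no finite convergent presentation, then $H*F_k$, for a suitable $k$, is a group with a finite convergent presentation having a free factor with none.

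\end{document}
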